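\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

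\title[Stable $W^{1,1}$ graphs in the Heisenberg group]{Rigidity and flexibility of stable $W^{1,1}$ intrinsic graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20}
\keywords{Sub-Riemannian perimeter, Heisenberg group, Bernstein problem, stability}

\begin{document}

\begin{abstract}
We study stable intrinsic graphs in the first Heisenberg group, assuming only that they are of class $W^{1,1}_\loc$.
We characterize stability on any domain by a sharp inequality along horizontal segments.
The entire stable graphs with finite second variation turn out to be exactly those ruled by a null curve of horizontal lines, and we find the exact integrability conditions under which a stable entire graph is a plane.
Below $W^{1,2}$ rigidity is lost: entire stable graphs approximate every smooth graph, together with its horizontal normal.
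\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nicolussi Golo, Serra Cassano and Vedovato \cite{NSV} proved a Bernstein theorem for Sobolev intrinsic graphs in the first Heisenberg group $\HH$, under two integrability assumptions on the derivatives.
Here we drop both assumptions and work in $W^{1,1}_\loc$, the class in which the problem is posed.
We do not assume continuity.

Let $\omega\subset\R^2$ be open, with coordinates $(\eta,\tau)$, and let $f\in W^{1,1}_\loc(\omega)$.
Write $\grad^f=\de_\eta+f\de_\tau$ and $\psi=\grad^ff$.
The sub-Riemannian area of the intrinsic graph of $f$ over $K$ is $\mathscr A_f(K)=\int_K\sqrt{1+\psi^2}\dd\LL^2$.
Its first and second variations in the direction $\phi\in C^\infty_c(\omega)$ are \cite{MSV}
\begin{align*}
I_f(\phi)&=\int_\omega\frac{\psi}{\sqrt{1+\psi^2}}\,(\grad^f\phi+\de_\tau f\,\phi)\dd\LL^2,\\
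II_f(\phi)&=\int_\omega\left[\frac{(\grad^f\phi+\de_\tau f\,\phi)^2}{(1+\psi^2)^{3/2}}+\frac{\psi}{\sqrt{1+\psi^2}}\,\de_\tau(\phi^2)\right]\dd\LL^2\in(-\infty,+\infty].
\end{align*}
We call $f$ \emph{stationary} if $I_f=0$, and \emph{stable} if moreover $II_f\ge0$; see also Remark~\ref{rem:def}.

A stable $f:\R^2\to\R$ is known to have the form $f(\eta,\tau)=a\eta+b$, so that its graph is a vertical plane, when $f$ is $C^2$ \cite{BSV}, $C^1$ \cite{GR}, or locally Lipschitz \cite{NS}.
We call such functions \emph{planar}.
The main theorem of \cite{NSV} gives the same conclusion if $f\in W^{1,q}_\loc$ with $q>4$ and $\exp(\kappa|\de_\tau f|)\in L^1_\loc$ for some $\kappa>0$.
Non-planar stable functions of lower regularity were found in \cite{MSV,NS}.
For related results on surfaces see \cite{DGNP,HRR,GiR}, and for higher Heisenberg groups see \cite{GV}.

To describe all stable functions we need the following family.

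\begin{definition}\label{def:null}
Let $\gamma_0$ be a polynomial of degree at most $2$ and let $\alpha,\beta\in L^2_\loc(\R)$. Suppose that
\[
\chi(\eta,s)=\gamma_0(\eta)+\int_0^s\big(\alpha(r)+\beta(r)\eta\big)^2\dd r
\]
satisfies $\chi(\eta,\R)=\R$ for every $\eta\in\R$.
The function $f:\R^2\to\R$ defined by $f(\eta,\chi(\eta,s))=\de_\eta\chi(\eta,s)$ is called \emph{null-ruled}.
\end{definition}

Lemma~\ref{lem:param} shows that $f$ is well defined. It is planar when $\beta=0$.
Each parabola $\chi(\cdot,s)$ is the projection of a horizontal line contained in the graph of $f$.
The discriminant is a Lorentzian form on the space of parabolas, and $s\mapsto\chi(\cdot,s)$ is a null curve for it.

Our main theorem is the following. Here $\osc$ denotes the essential oscillation.

\begin{thm}[Bernstein problem in $W^{1,1}_\loc$]\label{thm:A}
If $f\in W^{1,1}_\loc(\R^2)$ is stable, then exactly one of the following holds.
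\begin{enumerate}[label=(\roman*)]
\item $f$ is planar.
\item $f$ is null-ruled with $\beta\ne0$. In this case $f\in W^{1,q}_\loc$ for all $q<3$, and
\begin{equation}\label{eq:osc}
\lambda^3\,\big|\{|\de_\tau f|>\lambda\}\big|=\tfrac83\osc\grad^ff\in(0,\infty]\qquad\text{for every }\lambda>0 .
\end{equation}
\item $II_f(\phi)=+\infty$ for some $\phi$, and there is a compact set $K$ such that
\[
\liminf_{\lambda\to\infty}\lambda^2\,\big|K\cap\{|\de_\tau f|>\lambda\}\big|>0 .
\]
\end{enumerate}
Conversely, every null-ruled function is stable.
Thus the entire stable functions with finite second variation are exactly the null-ruled ones.
\end{thm}

In \cite{NSV} it is asked whether the two integrability hypotheses are necessary.
They are not, and the exact conditions are as follows.

\begin{cor}[Optimal integrability]\label{cor:B}
Consider stable functions $f\in W^{1,1}_\loc(\R^2)$.
\begin{enumerate}
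\item $f$ is planar if and only if $\liminf_{\lambda\to\infty}\lambda^3|K\cap\{|\de_\tau f|>\lambda\}|=0$ for every compact set $K$.
\item Let $\Upsilon:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. The condition $\Upsilon(|\de_\tau f|)\in L^1_\loc$ forces $f$ to be planar if and only if $\int_1^\infty\Upsilon(\lambda)\lambda^{-4}\dd\lambda=\infty$.
\item Let $1\le p,q\le\infty$. The condition that $\de_\tau f$ is locally in $L^p_\eta(L^q_\tau)$ forces $f$ to be planar if and only if $q\ge3$ and $\frac1p+\frac2q\le1$.
\end{enumerate}
\end{cor}

For instance, $|\de_\tau f|^3/\log(e+|\de_\tau f|)\in L^1_\loc$ is enough.

Theorem~\ref{thm:A} comes from a characterization of stability that holds on every domain and also covers case (iii).
Let $\Omega=\Omega_f$ be the largest open subset of $\omega$ on which $\de_\tau f$ is locally square integrable.
For $\xi=(\eta,\tau)\in\omega$ set
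\begin{equation}\label{eq:parabola}
\gamma_\xi(t)=\tau+f(\xi)(t-\eta)+\tfrac12\psi(\xi)(t-\eta)^2 .
\end{equation}
For $\xi\in\Omega$, let $T_\xi$ be the largest open interval around $\eta$ over which the graph of $\gamma_\xi$ stays in $\Omega$.
The \emph{index} of $f$ is the supremum of the dimensions of the subspaces of $C^\infty_c(\omega)$ on which $II_f$ is negative definite.

\begin{thm}[Stability criterion]\label{thm:C}
Let $f\in W^{1,1}_\loc(\omega)$ be stationary.
Then, for a.e.\ $\xi=(\eta,\tau)\in\omega$, we have $f(t,\gamma_\xi(t))=\gamma_\xi'(t)$ for a.e.\ $t$ near $\eta$.
Moreover $\mathcal K:=2\de_\tau\psi-(\de_\tau f)^2\in L^1_\loc(\Omega)$, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f$ is stable;
\item $f$ has finite index;
\item $\displaystyle\int_{T_\xi}\sqrt{\mathcal K^+(t,\gamma_\xi(t))}\dd t\le\pi$ for a.e.\ $\xi\in\Omega$.
\end{enumerate}
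\end{thm}

In particular, Theorem~\ref{thm:A} and Corollary~\ref{cor:B} apply to stationary functions of finite index.
Our last result shows that case (iii), unlike case (ii), is not rigid in any way.

\begin{thm}[Flexibility below $W^{1,2}$]\label{thm:D}
Let $g\in C^\infty(\R^2)$, let $K\subset\R^2$ be compact and let $\epsilon>0$.
There is a continuous stable function $f:\R^2\to\R$ of type (iii), in $W^{1,q}_\loc(\R^2)$ for every $q<2$, with $f$ and $\grad^ff$ bounded, such that
\[
\|f-g\|_{L^\infty(K)}+\|\grad^ff-\grad^gg\|_{L^\infty(K)}<\epsilon .
\]
\end{thm}

Computing the second variation line by line goes back to \cite{BSV}, and is the strategy of \cite{NS,NSV}.
The quadratic polynomial that governs it corresponds to the vertical component of the Jacobi fields in \cite{HRR}.
The order properties of the projected rulings were studied in \cite{NG,Young}.
The proofs in \cite{NS,NSV} need a regular flow of $\grad^f$, which is not available in our class.
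Instead we combine the commutator lemma of DiPerna and Lions \cite{DL} with a disintegration of Lebesgue measure over the space of horizontal lines, in the spirit of the superposition principle \cite{Amb}.
The functions in Theorem~\ref{thm:D} are built from a double obstacle problem.

We use only stability, and make no claim that these graphs minimize area.
Indeed, those of type (ii) are not perimeter minimizers, by \cite[Theorem 1.3]{Young}.
We do not know whether a function of type (iii) can have both $f$ and $\grad^ff$ continuous.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:param} constructs stationary functions from ordered families of curves.
Sections~\ref{sec:first} and~\ref{sec:second} treat the first and the second variation, and contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:A}.
Section~\ref{sec:ex} gives examples and proves Corollary~\ref{cor:B} and Theorem~\ref{thm:D}.
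The facts we need on the obstacle problem are in Appendix~\ref{sec:obst}.

\section{Preliminaries and notation}\label{sec:prelim}

We identify $\HH$ with $\R^3$, with product
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]
The intrinsic graph of $f:\omega\to\R$ consists of the points $(f(\eta,\tau),\eta,\tau-\frac12\eta f(\eta,\tau))$.

Let $\PP\simeq\R^3$ be the space of real polynomials of degree at most $2$.
For $\gamma\in\PP$ the curve $t\mapsto(\gamma'(t),t,\gamma(t)-\frac12t\gamma'(t))$ is a horizontal line.
Its point at time $t$ lies on the graph of $f$ exactly when $f(t,\gamma(t))=\gamma'(t)$.
For $U\subset\R^2$ we put
\[
U_\gamma=\{\eta\in\R:(\eta,\gamma(\eta))\in U\}.
\]

For $f\in W^{1,1}_\loc(\omega)$ we fix finite Borel representatives of $f$ and of its derivatives, with $f(\eta,\cdot)$ locally absolutely continuous for a.e.\ $\eta$.
Recall that $f\in L^2_\loc(\omega)$ by the Sobolev embedding.
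We also fix a countable set $\Theta\subset C^\infty_c(\R)$ with the following property: for every open $T\subset\R$, each $\theta\in C^1_c(T)$ is a $C^1$ limit of elements of $\Theta$ supported in a fixed compact subset of $T$.

\begin{remark}\label{rem:def}
In \cite{NSV} stability is defined by differentiating the area. This leads to the same notion.
Suppose that the area is locally finite, and set $A(\epsilon)=\mathscr A_{f+\epsilon\phi}(\spt\phi)$. We have
\[
\grad^{f+\epsilon\phi}(f+\epsilon\phi)=\psi+\epsilon(\grad^f\phi+\de_\tau f\,\phi)+\epsilon^2\phi\,\de_\tau\phi ,
\]
so $A'(0)=I_f(\phi)$ by dominated convergence.
If $f$ is stationary, the convexity of $\sqrt{1+s^2}$ and Fatou's lemma give
\[
\liminf_{\epsilon\to0}2\epsilon^{-2}(A(\epsilon)-A(0))\ge II_f(\phi).
\]
If $\spt\phi\subset\Omega$, then $A''(0)=II_f(\phi)$, again by dominated convergence.
The proof of (b)$\Rightarrow$(c) in Theorem~\ref{thm:C} only uses $\phi\in C^\infty_c(\Omega)$.
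Hence $f$ is stable if and only if the lower limit above is non-negative for all $\phi$.
If one requires $A''(0)$ to be finite for all $\phi$, then case (iii) of Theorem~\ref{thm:A} does not occur.
\end{remark}

For bounded $v$, we write $\grad^fv=u$ \emph{weakly} in $U$ if
\[
\int v\,(\grad^f\phi+\de_\tau f\,\phi)\dd\LL^2=-\int u\,\phi\dd\LL^2\qquad\text{for all }\phi\in C^\infty_c(U).
\]
Thus $f$ is stationary if and only if $\nu:=\psi/\sqrt{1+\psi^2}$ satisfies $\grad^f\nu=0$ weakly.
We use the commutator lemma, for the vector field $(1,f)$, in the following form.

\begin{lemma}[{\cite[Lemma II.1]{DL}}]\label{lem:DL}
Let $1\le r<\infty$, $f\in W^{1,r}_\loc(U)$ and $v\in L^\infty(U)$. Suppose that $\grad^fv=u\in L^r_\loc(U)$ weakly.
Then the standard mollifications $v_\epsilon$ of $v$ satisfy $\grad^fv_\epsilon\to u$ in $L^r_\loc(U)$.
\end{lemma}

\section{Lagrangian parametrizations}\label{sec:param}

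The parametrizations in this section need not be injective.

\begin{lemma}\label{lem:param}
Let $\chi=\chi(\eta,s)$ be a function on $\R^2$ such that $\chi$ and $\de_\eta\chi$ are continuous and in $W^{1,1}_\loc$, and $\de_\eta^2\chi\in L^\infty_\loc$.
Assume that $\chi(\eta,\cdot)$ is non-decreasing and onto $\R$ for every $\eta$.
Set $h=\de_s\chi$ and $\Psi(\eta,s)=(\eta,\chi(\eta,s))$, and assume that $\de^2_\eta\chi(\eta,s)=a(s)$ a.e.\ on $\{h>0\}$, for some Borel function $a$.

Then $\Psi$ is proper, and $f\circ\Psi=\de_\eta\chi$ defines a continuous stationary function $f\in W^{1,1}_\loc(\R^2)$.
Moreover $\int u\dd\LL^2=\int(u\circ\Psi)\,h\dd\LL^2$ for all Borel $u\ge0$, and
\[
\de_\tau f\circ\Psi=\frac{\de_\eta h}{h},\qquad \grad^ff\circ\Psi=a(s)\qquad\text{a.e.\ on }\{h>0\}.
\]
\end{lemma}

\begin{proof}
If $s<s'$ and $\chi(\eta,s)=\chi(\eta,s')$, then the $C^1$ function $\chi(\cdot,s')-\chi(\cdot,s)$ has a minimum at $\eta$. So $f$ is well defined.
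Monotonicity, continuity and surjectivity imply that $\Psi$ is proper. Hence $\Psi$ is a quotient map and $f$ is continuous.
The change of variables formula holds on a.e.\ vertical line, because $\chi(\eta,\cdot)$ is monotone and locally absolutely continuous.

For each $\eta$, all but countably many $\tau$ have a single preimage under $\chi(\eta,\cdot)$.
So we can define $u$ and $v$ almost everywhere by $u\circ\Psi=\de_\eta h/h$ and $v\circ\Psi=a(s)$. Then $u\in L^1_\loc$ and $v\in L^\infty_\loc$.
For a.e.\ $s$ the function $h(\cdot,s)$ is locally absolutely continuous, so $\de_\eta h=0$ a.e.\ on $\{h=0\}$.

Let $\phi\in C^\infty_c(\R^2)$ and $\tilde\phi=\phi\circ\Psi$. Then
\[
\int f\,\de_\tau\phi=\int\de_\eta\chi\,\de_s\tilde\phi=-\int\de_\eta h\,\tilde\phi=-\int u\,\phi ,
\]
so $\de_\tau f=u$. Consequently
\begin{equation}\label{eq:pull}
h\cdot(\grad^f\phi+\de_\tau f\,\phi)\circ\Psi=\de_\eta(h\tilde\phi).
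\end{equation}
Multiply \eqref{eq:pull} by $\de_\eta\chi$ and integrate by parts. This gives $\int f(\grad^f\phi+\de_\tau f\,\phi)=-\int v\phi$, that is, $\de_\eta f=v-f\de_\tau f$.
Hence $f\in W^{1,1}_\loc$ and $\grad^ff=v$.
Multiplying \eqref{eq:pull} by $a/\sqrt{1+a^2}$ and integrating gives $I_f(\phi)=0$.
\end{proof}

\begin{proposition}\label{prop:null}
A null-ruled function $f$ is continuous and stationary, belongs to $W^{1,q}_\loc$ for all $q<3$, and satisfies $2\de_\tau\psi=(\de_\tau f)^2$.
For every compact set $K$, the quantity $\lambda^3|K\cap\{|\de_\tau f|>\lambda\}|$ is bounded in $\lambda$.
If $\beta\neq0$, then \eqref{eq:osc} holds, and for some $K$ this quantity has a positive lower limit as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:param} applies with $h=(\alpha+\beta\eta)^2$ and $a(s)=\gamma_0''+2\int_0^s\beta^2$.
We get $\de_\tau f\circ\Psi=2\beta/(\alpha+\beta\eta)$.
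For a Borel set $E\subset\R$ it follows that
\begin{equation}\label{eq:tail}
\begin{aligned}
\big|\Psi(\R\times E)\cap\{|\de_\tau f|>\lambda\}\big|
&=\int_{E\cap\{\beta\neq0\}}\int_{|\eta+\alpha/\beta|<2/\lambda}(\alpha+\beta\eta)^2\dd\eta\dd s\\
&=\frac{16}{3\lambda^3}\int_E\beta^2\dd s .
\end{aligned}
\end{equation}
The essential range of $\psi$ is the closure of $a(\R)$, so $\osc\psi=2\int_\R\beta^2$. Taking $E=\R$ gives \eqref{eq:osc}.

Since $\Psi$ is proper, bounded sets $E$ give the upper bound on compact sets.
Together with $\de_\eta f=\psi-f\de_\tau f$, this yields $f\in W^{1,q}_\loc$ for $q<3$.
For the lower bound, take a bounded set $E\subset\{\beta\ne0\}$ of positive measure on which $\alpha/\beta$ is bounded.
For $\lambda\ge1$ the sets in \eqref{eq:tail} then lie in a fixed compact set, up to null sets.

Finally, for $\phi\in C^\infty_c(\R^2)$,
\[
\int\psi\,\de_\tau\phi=\int a\,\de_s(\phi\circ\Psi)=-\int2\beta^2\,\phi\circ\Psi=-\frac12\int(\de_\tau f)^2\phi .\qedhere
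\]
\end{proof}

\section{Consequences of the first variation}\label{sec:first}

Throughout this section $f\in W^{1,1}_\loc(\omega)$ is stationary.

\subsection{Decomposition into horizontal segments}

\begin{theorem}\label{thm:dis}
There are a non-atomic Borel probability measure $m$ on $\PP$ and jointly measurable functions $h_\gamma:\omega_\gamma\to[0,\infty)$ such that
\begin{equation}\label{eq:dis}
\int_\omega F(\eta,\gamma_{(\eta,\tau)})\dd\eta\dd\tau=\int_\PP\int_{\omega_\gamma}F(\eta,\gamma)\,h_\gamma(\eta)\dd\eta\dd m(\gamma)
\end{equation}
for all Borel $F\ge0$. For $m$-a.e.\ $\gamma$ the following hold.
\begin{enumerate}
\item $h_\gamma$ is locally absolutely continuous and not identically zero.
\item For a.e.\ $\eta\in\{h_\gamma>0\}$, the point $\xi=(\eta,\gamma(\eta))$ satisfies $\gamma_\xi=\gamma$ and
\[
f(\xi)=\gamma'(\eta),\qquad\psi(\xi)=\gamma'',\qquad\de_\tau f(\xi)=h_\gamma'(\eta)/h_\gamma(\eta).
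\]
\item On each component of $\{h_\gamma>0\}$, the function $h_\gamma$ is a polynomial of degree at most $2$.
\end{enumerate}
Moreover, for every $\eta_0\in\R$, the image of the measure $h_\gamma(\eta_0)\dd m(\gamma)$ under $\gamma\mapsto\gamma(\eta_0)$ is Lebesgue measure on $\{\tau:(\eta_0,\tau)\in\omega\}$.
\end{theorem}

Taking $F(\eta,\gamma)=u(\eta,\gamma(\eta))$ in \eqref{eq:dis} gives
\[
\int_\omega u\dd\LL^2=\iint u(\eta,\gamma(\eta))\,h_\gamma(\eta)\dd\eta\dd m .
\]
So a property that holds a.e.\ in $\omega$ holds at $(\eta,\gamma(\eta))$ for $m$-a.e.\ $\gamma$ and a.e.\ $\eta\in\{h_\gamma>0\}$.

\begin{proof}
\emph{Step 1: lifting.}
Let $O=\{(\eta,\gamma):\eta\in\omega_\gamma\}$ and $e(\eta,\gamma)=(\eta,\gamma(\eta))$.
Let $\mu$ be the image of $\LL^2$ under $j(\xi)=(\eta,\gamma_\xi)$. Since $e\circ j$ is the identity, $\mu$ is a Radon measure on $O$.
The coordinates
\[
(\eta,\tau,x,a)=(\eta,\gamma(\eta),\gamma'(\eta),\gamma'')
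\]
identify $O$ with $\omega\times\R^2$.
In these coordinates $j(\xi)=(\xi,f(\xi),\psi(\xi))$, and differentiation in $\eta$ at fixed $\gamma$ is
\[
D=\de_\eta+x\de_\tau+a\de_x .
\]
We claim that
\begin{equation}\label{eq:renorm}
\int_O\big(D\Phi+(\de_\tau f\circ e)\,\Phi\big)\dd\mu=0\qquad\text{for all }\Phi\in C^1_c(O).
\end{equation}
Write $\Phi(\xi,x,a)=G(\xi,x,a/\sqrt{1+a^2})$ with $G\in C^1_c(\omega\times\R\times(-1,1))$.
By Lemma~\ref{lem:DL}, the mollifications $\nu_\epsilon$ of $\nu$ satisfy $\grad^f\nu_\epsilon\to0$ in $L^1_\loc$.
Set $v_\epsilon=G(\xi,f,\nu_\epsilon)$.
Since $G$ has compact support in $x$, both $v_\epsilon$ and $fv_\epsilon$ are compactly supported $W^{1,1}$ functions. Therefore
\begin{align*}
0&=\int\big(\de_\eta v_\epsilon+\de_\tau(fv_\epsilon)\big)\\
&=\int\big(G_\eta+fG_\tau+\psi\,G_x+G_\nu\grad^f\nu_\epsilon+\de_\tau f\,G\big),
\end{align*}
where $G$ and its derivatives are evaluated at $(\xi,f,\nu_\epsilon)$.
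The function $f$ is bounded where $G_x\neq0$, so $|\psi G_x|\le C|\nabla f|$.
Letting $\epsilon\to0$ gives \eqref{eq:renorm}.

\emph{Step 2: disintegration.}
Take a continuous $w>0$ on $\omega$ with $\int w=1$.
Disintegrate the probability measure $(w\circ e)\mu$ with respect to its marginal $m$ on $\PP$, and divide by $w\circ e$.
We get $\mu=\int\mu_\gamma\dd m$, with $\mu_\gamma$ a non-zero Radon measure on $\omega_\gamma$.
The measure $m$ has no atoms, because $\{\xi:\gamma_\xi=\gamma\}$ lies in the graph of $\gamma$.

Test \eqref{eq:renorm} with products $\theta(\eta)G(\gamma)$, where $\theta\in\Theta$ and $G$ is smooth with compact support in the open set $\{\gamma:\spt\theta\subset\omega_\gamma\}$.
For $m$-a.e.\ $\gamma$, the function $u_\gamma(\eta)=\de_\tau f(\eta,\gamma(\eta))$ is locally $\mu_\gamma$-integrable, and we obtain $\mu_\gamma'=u_\gamma\mu_\gamma$ as distributions on $\omega_\gamma$.
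Hence $\mu_\gamma=h_\gamma\dd\eta$ with $h_\gamma\in BV_\loc$. Then $h_\gamma'=u_\gamma h_\gamma\in L^1_\loc$, so $h_\gamma$ is locally absolutely continuous.
Since $j\circ e$ is the identity $\mu$-a.e., we have proved \eqref{eq:dis}, (1) and (2).

\emph{Step 3: the density is a polynomial.}
Call $\gamma$ \emph{good} if it satisfies (1) and (2), and if $f(\eta,\cdot)$ is differentiable at $\gamma(\eta)$ with derivative $u_\gamma(\eta)$ for a.e.\ $\eta\in\{h_\gamma>0\}$.
Almost every $\gamma$ is good.
For an open interval $I$ with rational endpoints, let $\mathcal G_I$ be the set of good $\gamma$ with $I\subset\{h_\gamma>0\}$.
Each $\mathcal G_I$ has at most countably many isolated points. We discard all of them, which removes an $m$-null set.

If $\gamma\in\mathcal G_I$ is not isolated, choose $\gamma_n\in\mathcal G_I\setminus\{\gamma\}$ with $\gamma_n\to\gamma$ and $(\gamma_n-\gamma)/|\gamma_n-\gamma|\to P\in\PP\setminus\{0\}$.
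For a.e.\ $\eta\in I$,
\[
\frac{h_\gamma'(\eta)}{h_\gamma(\eta)}
=\lim_n\frac{f(\eta,\gamma_n(\eta))-f(\eta,\gamma(\eta))}{\gamma_n(\eta)-\gamma(\eta)}
=\lim_n\frac{\gamma_n'(\eta)-\gamma'(\eta)}{\gamma_n(\eta)-\gamma(\eta)}
=\frac{P'(\eta)}{P(\eta)} .
\]
The left side is locally integrable on $I$. So $P$ has no zero in $I$, and $h_\gamma/P$ is constant there. This proves (3).

\emph{Step 4: slices.}
For $\phi\in C^1_c(\omega)$, the function $\phi(\eta,\gamma(\eta))h_\gamma(\eta)$, extended by zero, is absolutely continuous.
By (2), its derivative is $h_\gamma\cdot(\grad^f\phi+\de_\tau f\,\phi)\circ e$. So, by \eqref{eq:dis},
\[
\int\phi(\eta_0,\gamma(\eta_0))\,h_\gamma(\eta_0)\dd m
=\int_{\{\eta<\eta_0\}}\big(\de_\eta\phi+\de_\tau(f\phi)\big)\dd\LL^2
=\int\phi(\eta_0,\tau)\dd\tau .\qedhere
\]
\end{proof}

We call the components $J$ of $\{h_\gamma>0\}$ \emph{rulings}.
An endpoint of $J$ that lies in $\omega_\gamma$ is a root of the polynomial $h_\gamma|_J$.
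We call it a \emph{simple end} or a \emph{double end} according to its multiplicity.

\subsection{The regular set}

The next result identifies $\Omega$ as the region without simple ends, and shows that the horizontal segments continue through double ends.

\begin{proposition}\label{prop:reg}
For an open set $U\subset\omega$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\de_\tau f\in L^2_\loc(U)$;
\item $(1+\psi^2)^{-3/2}(\de_\tau f)^2\in L^1_\loc(U)$;
\item $\liminf_{\lambda\to\infty}\lambda^2|K\cap\{|\de_\tau f|>\lambda\}|=0$ for every compact $K\subset U$;
\item for $m$-a.e.\ $\gamma$, no ruling has a simple end in $U_\gamma$.
\end{enumerate}
If they hold, then $f\in W^{1,2}_\loc(U)$, $f,\psi\in L^\infty_\loc(U)$ and $\de_\tau\psi\in L^1_\loc(U)$.
Furthermore, for $m$-a.e.\ $\gamma$, the function $h_\gamma$ is a polynomial of degree at most $2$ on each component of $U_\gamma$, and
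\begin{equation}\label{eq:psitau}
\de_\tau\psi(\eta,\gamma(\eta))=h_\gamma''(\eta)/h_\gamma(\eta)\qquad\text{for a.e.\ }\eta\in U_\gamma\cap\{h_\gamma>0\}.
\end{equation}
\end{proposition}

\begin{proof}
We write $h=h_\gamma$. Clearly (a) implies (b) and (c).

Near a simple end $\eta_1$, on the side of the ruling, $h\sim c|\eta-\eta_1|$ with $c>0$, and $|h'/h|\sim|\eta-\eta_1|^{-1}$.
Hence, on such a one-sided neighbourhood,
\[
\int\frac{(h')^2}{h}\dd\eta=\infty,\qquad \lim_{\lambda\to\infty}\lambda^2\int_{\{|h'|>\lambda h\}}h\dd\eta=\frac c2 .
\]
Recall that $\psi=\gamma''$ is constant along a ruling.
Exhausting $U$ by compact sets and using \eqref{eq:dis} and Fatou's lemma, we see that each of (b) and (c) implies (d).
From now on we assume (d).

\emph{Step 1: barriers.}
Fix $(\eta_0,\tau_0)\in U$. By the last statement of Theorem~\ref{thm:dis}, there are $\gamma^\pm$ satisfying (1) and (2) of that theorem, with $h_{\gamma^\pm}(\eta_0)>0$, and with $\gamma^-(\eta_0)<\tau_0<\gamma^+(\eta_0)$ as close to $\tau_0$ as we wish.
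Choose $r>0$ so small that $h_{\gamma^\pm}>0$ and $\gamma^-<\gamma^+$ on the closure of $I=(\eta_0-2r,\eta_0+2r)$, and
\[
B=\{(\eta,\tau):\eta\in I,\ \gamma^-(\eta)<\tau<\gamma^+(\eta)\}\Subset U .
\]
Let $B'=B\cap\{|\eta-\eta_0|<r\}$.

We show that almost no ruling crosses $\gamma^\pm$ over $I$.
Let $N_\epsilon=\{\eta\in I,\ |\tau-\gamma^+(\eta)|<\epsilon\}$.
Since $f(\eta,\gamma^+(\eta))=(\gamma^+)'(\eta)$ for a.e.\ $\eta\in I$, we have
\begin{align*}
\int_\PP\frac1{2\epsilon}\int_{I\cap\{|\gamma-\gamma^+|<\epsilon\}}|(\gamma-\gamma^+)'|\,h\dd\eta\dd m
&=\frac1{2\epsilon}\int_{N_\epsilon}|f-(\gamma^+)'|\dd\LL^2\\
&\le\int_{N_\epsilon}|\de_\tau f|\dd\LL^2\longrightarrow0 .
\end{align*}
If $\gamma-\gamma^+$ has a simple zero $\eta_*\in I$, the inner expression on the left has lower limit at least $h(\eta_*)$.
By Fatou's lemma, for $m$-a.e.\ $\gamma$ the function $h$ vanishes at all such zeros.
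An element of $\PP$ changes sign only at simple zeros, so $\gamma-\gamma^+$ does not change sign on $J\cap I$, for any ruling $J$.
The same holds for $\gamma^-$.

\emph{Step 2: local estimates.}
Let $J$ be a ruling over which the graph of $\gamma$ meets $B'$. By Step 1, this graph stays in $\overline B$ over $J\cap I$.
Any endpoint of $J$ in $I$ therefore belongs to $U_\gamma$ and is a double end. In particular there is at most one.
It follows that $J\cap I$ has length at least $r$, and that the polynomial $h|_J$ is non-negative on all of $I$.

Below, $C$ depends only on $B$.
Since $\gamma$ is bounded by $C$ on an interval of length $r$ in $I$, its coefficients are bounded by $C$.
So $f$ and $\psi$ are essentially bounded on $B'$.
In the same way, the $C^2(I)$ norm of the polynomial $h|_J$ is at most $CS_J$, where $S_J=\int_{J\cap I}h$.
Taylor's formula and non-negativity on $I$ then give $(h')^2\le CS_Jh$ on $J\cap(\eta_0-r,\eta_0+r)$.
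By \eqref{eq:dis}, $\int\sum_JS_J\dd m\le|\overline B|$, where the sum runs over the rulings just considered. Hence
\begin{equation}\label{eq:est}
\int_{B'}(\de_\tau f)^2\dd\LL^2+\int_\PP\int_{B'_\gamma\cap\{h>0\}}|h''|\dd\eta\dd m\le C|\overline B| .
\end{equation}
This proves (a). Also $\de_\eta f=\psi-f\de_\tau f\in L^2_\loc(U)$.

\emph{Step 3: the derivative of $\psi$.}
Let $T$ be a component of $U_\gamma$. Each ruling has at most one endpoint in $T$, so at most two rulings meet $T$.
Since their ends in $T$ are double, $h$ is $C^1$ and piecewise polynomial on $T$.
For $\phi\in C^\infty_c(U)$ we have $\int(\de_\eta f\,\de_\tau\phi-\de_\tau f\,\de_\eta\phi)=0$. Therefore
\begin{align*}
\int\psi\,\de_\tau\phi=\int\de_\tau f\,\grad^f\phi
&=\iint h'\,\frac{\mathrm d}{\mathrm d\eta}\phi(\eta,\gamma(\eta))\dd\eta\dd m\\
&=-\iint h''\,\phi(\eta,\gamma(\eta))\dd\eta\dd m .
\end{align*}
By \eqref{eq:est} and \eqref{eq:dis}, this says that $\de_\tau\psi\in L^1_\loc(U)$ and that \eqref{eq:psitau} holds.

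\emph{Step 4: continuation through double ends.}
We use the coordinates $(\eta,\tau,x,a)$ from the proof of Theorem~\ref{thm:dis}.
Let $F\in C^1(U\times\R^2)$ vanish outside $K\times\R^2$, with $K\subset U$ compact.
The chain rule on vertical lines and \eqref{eq:psitau} give
\begin{equation}\label{eq:chain}
0=\int\de_\tau\big[F(\xi,f,\psi)\big]\dd\LL^2=\iint(hF_\tau+h'F_x+h''F_a)\dd\eta\dd m .
\end{equation}
Given $\Phi\in C^\infty_c(U\times\R^2)$, set $H(\xi,x,a)=\int_0^a\Phi(\xi,x,a')\dd a'$ and take $F=DH$. Then
\[
F_\tau=D(H_\tau),\qquad F_x=D(H_x)+H_\tau,\qquad F_a=D\Phi+H_x .
\]
For fixed $\gamma$, the last integrand in \eqref{eq:chain} is therefore
\[
\frac{\mathrm d}{\mathrm d\eta}(hH_\tau+h'H_x)+h''D\Phi .
\]
The first term integrates to zero over $U_\gamma$, since $h'$ is locally Lipschitz there.
So $\iint h''D\Phi\dd\eta\dd m=0$.
Choosing $\Phi=\theta(\eta)G(\gamma)$ as before, we find that $h''$ is locally constant on $U_\gamma$ for $m$-a.e.\ $\gamma$.
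\end{proof}

\section{Consequences of the second variation}\label{sec:second}

We first treat a single line. For Lipschitz $\theta$ with compact support, let
\[
Q_h(\theta)=\int_{\{h>0\}}\left[\frac{((h\theta)')^2}{h}-h''\theta^2\right]\dd\eta .
\]

\begin{lemma}\label{lem:1d}
Let $h\in\PP\setminus\{0\}$ be non-negative on an open interval $T$, and let $\Delta=(h')^2-2hh''$ be its discriminant.
Then $Q_h\ge0$ on Lipschitz functions with compact support in $T$ if and only if
\begin{equation}\label{eq:1d}
\int_T\frac{\sqrt{(-\Delta)^+}}{h}\dd\eta\le\pi .
\end{equation}
If \eqref{eq:1d} fails, then $Q_h(\theta)<0$ for some $\theta\in\Theta$ supported in $T$.
For $T=\R$, condition \eqref{eq:1d} is equivalent to $\Delta=0$.
\end{lemma}

\begin{proof}
The integrand of $Q_h$ equals $h(\theta')^2+\Delta\theta^2/h+(h'\theta^2)'$.
So $Q_h\ge0$ if $\Delta\ge0$.
If $\Delta<0$, then $h>0$, and the substitution $\mathrm ds=\sqrt{-\Delta}\dd\eta/h$ gives
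\[
Q_h(\theta)=\sqrt{-\Delta}\int\big((\de_s\theta)^2-\theta^2\big)\dd s .
\]
By Wirtinger's inequality, this form is non-negative exactly when the $s$-interval has length at most $\pi$.
If it is longer, there is a smooth negative direction, which we can approximate in $\Theta$.
For $T=\R$ we have $\Delta\le0$, and the integral in \eqref{eq:1d} equals $2\pi$ whenever $\Delta<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first two assertions follow from Theorem~\ref{thm:dis} and from Proposition~\ref{prop:reg} with $U=\Omega$.
Let $T$ be a component of $\Omega_\gamma$ on which $h_\gamma\not\equiv0$, and let $\Delta$ be the discriminant of $h_\gamma|_T$.
By \eqref{eq:psitau},
\begin{equation}\label{eq:K}
\mathcal K(\eta,\gamma(\eta))=-\Delta/h_\gamma(\eta)^2\qquad\text{for a.e.\ }\eta\in T.
\end{equation}
By \eqref{eq:dis}, condition (c) thus says that \eqref{eq:1d} holds for $m$-a.e.\ $\gamma$ and every such $T$.

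For bounded $\phi$ with compact support in $\Omega$ and with $\grad^f\phi\in L^2$ weakly, set
\[
\mathcal Q(\phi)=\int_\Omega\frac{(\grad^f\phi+\de_\tau f\,\phi)^2-\de_\tau\psi\,\phi^2}{(1+\psi^2)^{3/2}}\dd\LL^2 .
\]
If $\phi$ is also Lipschitz, an integration by parts in $\tau$ and \eqref{eq:dis} give
\begin{equation}\label{eq:II}
II_f(\phi)=\mathcal Q(\phi)=\int_\PP\frac{Q_{h_\gamma}\big(\phi(\cdot,\gamma(\cdot))\big)}{(1+(\gamma'')^2)^{3/2}}\dd m(\gamma).
\end{equation}

(c)$\Rightarrow$(a).
Let $\phi\in C^\infty_c(\omega)$. We may assume $II_f(\phi)<\infty$.
Since $\grad^f\phi\in L^2$, the function $(1+\psi^2)^{-3/2}(\de_\tau f)^2\phi^2$ is integrable.
By Proposition~\ref{prop:reg}, $\{\phi\ne0\}\subset\Omega$.
So for $\delta>0$ the Lipschitz function $\phi_\delta=\sgn(\phi)(|\phi|-\delta)^+$ has compact support in $\Omega$.
By \eqref{eq:II} and Lemma~\ref{lem:1d}, $II_f(\phi_\delta)\ge0$.
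We have $|\phi_\delta|\le|\phi|$, $|\grad^f\phi_\delta|\le|\grad^f\phi|$ and $|\de_\tau\phi_\delta|\le|\de_\tau\phi|$ a.e.
Dominated convergence gives $II_f(\phi)=\lim_{\delta\to0}II_f(\phi_\delta)\ge0$.

(a)$\Rightarrow$(b) is obvious.

(b)$\Rightarrow$(c).
Suppose that (c) fails. By Lemma~\ref{lem:1d}, there are $\theta\in\Theta$ and a compact set $E\subset\PP$ with $m(E)>0$ such that
\[
\spt\theta\subset\Omega_\gamma\quad\text{and}\quad Q_{h_\gamma}(\theta)<0\qquad\text{for all }\gamma\in E .
\]
Fix $n\ge1$. Since $m$ has no atoms, we can split $E$ into disjoint Borel sets $E_1,\dots,E_n$ of positive measure.
The functions $\phi_i(\xi)=\theta(\eta)\mathbf 1_{E_i}(\gamma_\xi)$ are bounded and vanish outside a compact subset of $\Omega$.
By Theorem~\ref{thm:dis}, $\grad^f\phi_i=\theta'(\eta)\mathbf 1_{E_i}(\gamma_\xi)$ weakly. Hence
\[
\mathcal Q\Big(\sum_ic_i\phi_i\Big)=\sum_ic_i^2\int_{E_i}\frac{Q_{h_\gamma}(\theta)}{(1+(\gamma'')^2)^{3/2}}\dd m ,
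\]
which is negative definite in $(c_1,\dots,c_n)$.

The mollifications $\phi_{i,\epsilon}\in C^\infty_c(\Omega)$ converge to $\phi_i$ boundedly and a.e.
Since $f\in W^{1,2}_\loc(\Omega)$, Lemma~\ref{lem:DL} gives $\grad^f\phi_{i,\epsilon}\to\grad^f\phi_i$ in $L^2$.
As $(\de_\tau f)^2$ and $\de_\tau\psi$ are locally integrable in $\Omega$, we get $II_f(\sum c_i\phi_{i,\epsilon})\to\mathcal Q(\sum c_i\phi_i)$ for all $(c_i)$.
For small $\epsilon$, the form $II_f$ is therefore negative definite on an $n$-dimensional space.
Since $n$ is arbitrary, the index is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:null}, a null-ruled function is stationary, with $\Omega=\R^2$ and $\mathcal K=0$.
So its second variation is finite, and it is stable by Theorem~\ref{thm:C}.
The same proposition gives the properties listed in (ii), and shows that the three cases exclude each other.

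Now let $f$ be stable.
If $\Omega\ne\R^2$, then conditions (b) and (c) of Proposition~\ref{prop:reg} fail for $U=\R^2$.
This gives (iii), with $\phi=1$ on a large ball.

Suppose that $\Omega=\R^2$. Then $m$-a.e.\ $h_\gamma$ is a non-zero, non-negative polynomial on $\R$.
By Theorem~\ref{thm:C}, Lemma~\ref{lem:1d} and \eqref{eq:K}, its discriminant vanishes. So $2\de_\tau\psi=(\de_\tau f)^2$ a.e.
By Fubini's theorem we can choose $\eta_0$ such that:
\begin{itemize}
\item $\psi(\eta_0,\cdot)$ and $f(\eta_0,\cdot)$ agree a.e.\ with locally absolutely continuous functions $a$ and $b$, and $2a'=(b')^2$ a.e.;
\item for $m$-a.e.\ $\gamma$ we have $h_\gamma(\eta_0)>0$ and $\gamma_{(\eta_0,\gamma(\eta_0))}=\gamma$.
\end{itemize}
Define
\[
\chi(\eta,s)=s+b(s)(\eta-\eta_0)+\tfrac12a(s)(\eta-\eta_0)^2 .
\]
Then $\de_s\chi=(\alpha+\beta\eta)^2$ with $\beta=b'/2$ and $\alpha=1-\eta_0\beta$. Both are in $L^2_\loc$, because $2\beta^2=a'$.

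We now use the last statement of Theorem~\ref{thm:dis} twice.
At $\eta_0$, it shows that $\{\gamma:\gamma(\eta_0)\in N\}$ is $m$-null for each null set $N\subset\R$. Hence $\gamma=\chi(\cdot,\gamma(\eta_0))$ for $m$-a.e.\ $\gamma$.
At an arbitrary $\eta$, it then shows that the interval $\chi(\eta,\R)$ has full measure, so $\chi(\eta,\R)=\R$.
Thus $\chi$ satisfies Definition~\ref{def:null}.

Finally, for a.e.\ $\xi=(\eta,\tau)$ we have $\gamma_\xi=\chi(\cdot,s)$ for some $s$. Then $\tau=\chi(\eta,s)$ and $f(\xi)=\de_\eta\chi(\eta,s)$.
So $f$ is null-ruled. If $\beta=0$, then $f=\gamma_0'(\eta)$ is planar.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Explicit examples and optimal integrability}

Take $\gamma_0=0$, $\alpha=\mathbf 1_{\{|r|>1\}}$ and $\beta=\mathbf 1_{\{|r|\le1\}}$ in Definition~\ref{def:null}. This gives
\[
f_1(\eta,\tau)=\begin{cases}2\tau/\eta&\text{if }|\tau|<\eta^2,\\ 2\eta\sgn\tau&\text{otherwise.}\end{cases}
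\]
Up to normalization this is the first example of \cite{NS}, called the broken plane in \cite{Young}.
The choice $\gamma_0=0$, $\alpha(r)=-r$, $\beta=1$ gives
\[
f_2(\eta,\tau)=\eta^2-|\eta^3-3\tau|^{2/3},
\]
whose intrinsic gradient $2\eta-2\sqrt[3]{\eta^3-3\tau}$ is continuous.
The area-minimizing function $2\sgn(\tau)\sqrt{|\tau|}$ of \cite{MSV} is of type (iii), and it shows that the power $\lambda^2$ in that case is sharp.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Part (1) follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:null}.

For (2), note that
\begin{align*}
\int_K\Upsilon(|\de_\tau f|)&=\Upsilon(0)|K|+\int_0^\infty|K\cap\{|\de_\tau f|>\lambda\}|\dd\Upsilon(\lambda),\\
\int_1^\infty\lambda^{-3}\dd\Upsilon(\lambda)&=3\int_1^\infty(\Upsilon(\lambda)-\Upsilon(1))\lambda^{-4}\dd\lambda .
\end{align*}
If the last integral diverges, then by (1) no non-planar stable $f$ satisfies the condition.
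If it converges, then every null-ruled function satisfies it, by Proposition~\ref{prop:null}.

For (3), first let $q\ge3$ and $\frac1p+\frac2q\le1$. Lowering $p$ if necessary, we may assume $p\le q$ and $p<\infty$.
If $q<\infty$, then \eqref{eq:dis} and Jensen's inequality give, for every $R>0$ and a.e.\ $\eta$,
\[
\|\de_\tau f(\eta,\cdot)\|_{L^q(-R,R)}^p\ge\int_{\{|\gamma(\eta)|<R,\ h_\gamma(\eta)>0\}}\Big|\frac{h_\gamma'(\eta)}{h_\gamma(\eta)}\Big|^ph_\gamma(\eta)^{p/q}\dd m(\gamma).
\]
So for $m$-a.e.\ $\gamma$ the function $|h'_\gamma/h_\gamma|^ph_\gamma^{p/q}$ is integrable on bounded subsets of $\{h_\gamma>0\}$.
The same holds for $q=\infty$, directly from Theorem~\ref{thm:dis}(2).
Near an end $\eta_1$ of multiplicity $n\le2$, this function is comparable to $|\eta-\eta_1|^{-p(1-n/q)}$, which is not integrable.
So almost every $h_\gamma$ is a polynomial without real roots, and $\Omega=\R^2$ by Proposition~\ref{prop:reg}.
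Stability forces its discriminant to vanish, so $h_\gamma$ is constant and $\de_\tau f=0$.
By (1), $f$ is planar.

Conversely, if $q<3$, then $|\de_\tau f_2|=2|\eta^3-3\tau|^{-1/3}$ is locally in $L^\infty_\eta(L^q_\tau)$.
If $q\ge3$ and $\frac1p+\frac2q>1$, then $\|\de_\tau f_1(\eta,\cdot)\|_{L^q(\R)}=2^{1+1/q}|\eta|^{2/q-1}$ is in $L^p_\loc$.
\end{proof}

\subsection{Stable graphs close to a given graph}

We keep a discrete family of integral curves of $\grad^g$, and fill each layer between two of them with parabolic arcs tangent to its boundary.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{Step 1: the layers.}
We may assume that $g$ has compact support and that $K\subset\{|\eta|<R\}$.
Let $X(\eta,\zeta)$ solve $\de_\eta X=g(\eta,X)$ with $X(0,\zeta)=\zeta$.
Choose a smooth $0\le\vartheta\le1$ supported in $(-R-1,R+1)$ and equal to $1$ on $[-R,R]$.
Choose a smooth $\varrho\ge0$ supported in $(R+1,R+3)$, with maximum $1$. For $|\eta|\le R+3$ set
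\[
\sigma(\eta,\zeta)=\vartheta(\eta)X(\eta,\zeta)+(1-\vartheta(\eta))\zeta+\varrho(\eta),
\]
and extend $\sigma$ periodically in $\eta$, with period $L=2R+6$.
Then $\sigma-\zeta$ is bounded together with all its derivatives, and $\de_\zeta\sigma>0$.
For $|\eta|\le R$,
\begin{equation}\label{eq:g}
g(\eta,\sigma)=\de_\eta\sigma,\qquad\grad^gg(\eta,\sigma)=\de^2_\eta\sigma .
\end{equation}
Let $M=\sup|\de_\eta^2\sigma|>0$. Fix $\delta\in(0,1)$ and put $\sigma_k=\sigma(\cdot,k\delta)$ for $k\in\Z$.
Because of the bump $\varrho$, we have $\max\sigma_k>\min\sigma_{k+1}$.
Let $w^k_c$ be the functions given by Lemma~\ref{lem:obst} for the obstacles $\sigma_k<\sigma_{k+1}$.
For $s\in[k,k+1)$ define
\[
a(s)=M\big(1-2(s-k)\big),\qquad\chi(\eta,s)=w^k_{a(s)}(\eta).
\]
By that lemma, $\chi$ and $\de_\eta\chi$ are Lipschitz on $\R^2$, and $\chi(\eta,\cdot)$ is non-decreasing and onto.

\emph{Step 2: stationarity and regularity.}
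The map $s\mapsto\chi(\cdot,s)$ is Lipschitz into the Hilbert space $W^{1,2}(\R/L\Z)$, so it is differentiable at a.e.\ $s$.
Fix such an $s\in(k,k+1)$. The derivative $h=\de_s\chi(\cdot,s)$ is continuous, and is a uniform limit of difference quotients.

If $\chi(\cdot,s)$ touches an obstacle at $\eta$, then $\chi(\eta,\cdot)$ has a local extremum at $s$, so $h(\eta)=0$.
Such contact points exist, since otherwise $\chi(\cdot,s)$ would be a periodic polynomial, hence a constant lying between the obstacles.
Let $J=(\eta_1,\eta_2)$ be a component of the non-contact set. Its length is at most $L$.
On compact subintervals of $J$ we have $\de^2_\eta\chi(\cdot,s')=a(s')$ for all $s'$ near $s$.
So $h''=-2M$ on $J$, and
\[
h(\eta)=M(\eta-\eta_1)(\eta_2-\eta)\qquad\text{for }\eta\in J.
\]
Lemma~\ref{lem:param} now gives a continuous stationary function $f$, with $f$ and $\grad^ff$ bounded.
Moreover,
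\[
\int_J\Big|\frac{h'}{h}\Big|^qh\dd\eta=C_qM|J|^{3-q},\qquad C_q=\int_0^1\frac{|1-2u|^q}{(u(1-u))^{q-1}}\dd u ,
\]
and $C_q$ is finite exactly when $q<2$.
We sum over the intervals $J$ in one period, using $\sum|J|\le L$, and integrate in $s$.
This shows that $\de_\tau f\in L^q_\loc$, and hence $f\in W^{1,q}_\loc$, for all $q<2$.
Since the layers have positive area, it also shows that $\de_\tau f\notin L^2_\loc(\R^2)$.

\emph{Step 3: stability.}
The function $a$ decreases on each interval $(k,k+1)$. So in each layer $\grad^ff$ agrees a.e.\ with a non-increasing function of $\tau$.
Hence the locally integrable function $\de_\tau\grad^ff$ is non-positive a.e.\ in $\Omega$, and $\mathcal K\le0$.
By Theorem~\ref{thm:C}, $f$ is stable. It is of type (iii) because $\Omega\ne\R^2$.

\emph{Step 4: approximation.}
Here $C$ does not depend on $\delta$ or $k$.
Almost every point has the form $\xi=(\eta,w(\eta))$, where $w=w^k_c$, $|c|\le M$, $\sigma_k(\eta)<w(\eta)<\sigma_{k+1}(\eta)$, and
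\[
f(\xi)=w'(\eta),\qquad\grad^ff(\xi)=c .
\]
The function $v=w-\sigma_k$ satisfies $0\le v\le C\delta$ and $|v''|\le2M$ on $\R$. Hence $|v'|\le C\delta^{1/2}$.

Suppose that $d=c-\sigma_k''(\eta)>0$.
Since $\sigma_k'''$ is bounded, \eqref{eq:vi} gives $v''\ge d/2$ a.e.\ on $\{v>0\}\cap[\eta-d/C,\eta+d/C]$.
Start at $\eta$, where $v>0$, and move to the right if $v'(\eta)\ge0$ and to the left otherwise.
Then $v$ stays positive, and reaches at least $d^3/(4C^2)$ at the end of the interval.
So $d\le C\delta^{1/3}$.
The same argument for $\sigma_{k+1}-w$ gives $\sigma_{k+1}''(\eta)-c\le C\delta^{1/3}$.

Finally, $w(\eta)=\sigma(\eta,\zeta)$ for some $\zeta\in[k\delta,(k+1)\delta]$.
By \eqref{eq:g}, we conclude that
\[
|f-g|\le C\delta^{1/2}\quad\text{and}\quad|\grad^ff-\grad^gg|\le C\delta^{1/3}\qquad\text{a.e.\ in }\{|\eta|\le R\}.
\]
It remains to take $\delta$ small.
\end{proof}

\appendix
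\section{The periodic double obstacle problem}\label{sec:obst}

The following facts are classical in nature; see \cite{KS} for the general theory.

\begin{lemma}\label{lem:obst}
Let $\sigma^-<\sigma^+$ be smooth $L$-periodic functions with $|(\sigma^\pm)''|\le M$ and $\max\sigma^->\min\sigma^+$.
For each $c\in[-M,M]$ there is a unique $L$-periodic function $w=w_c\in C^{1,1}$ such that $\sigma^-\le w\le\sigma^+$ and
\begin{equation}\label{eq:vi}
w''\ge c\ \text{ a.e.\ on }\{w>\sigma^-\},\qquad w''\le c\ \text{ a.e.\ on }\{w<\sigma^+\}.
\end{equation}
Moreover $|w_c''|\le M$, $w_M=\sigma^-$ and $w_{-M}=\sigma^+$.
The map $c\mapsto w_c$ is pointwise non-increasing, and is Lipschitz with values in $C^1$, with a constant depending only on $L$.
\end{lemma}

\begin{proof}
Minimize $\int_0^L(\frac12(w')^2+cw)\dd\eta$ among periodic functions $\sigma^-\le w\le\sigma^+$.
One-sided variations give \eqref{eq:vi} in the sense of distributions.
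Near a point where $w<\sigma^+$, the function $w-c\eta^2/2$ is concave, lies above a smooth function, and is locally affine where it lies strictly above it. So it is $C^{1,1}$ there.
The same holds near points where $w>\sigma^-$.
Almost everywhere $w''$ equals $c$ or $(\sigma^\pm)''$, so $|w''|\le M$.

Let $w,\bar w$ solve \eqref{eq:vi} with constants $c\le\bar c$.
On $\{\bar w>w\}$ we have $(\bar w-w)''\ge\bar c-c\ge0$.
If this set is not empty, the maximum principle shows that $\bar w-w$ is a positive constant.
Then $\bar c\le\bar w''=w''\le c$ a.e., so $w$ is a periodic polynomial, hence constant.
This contradicts $\max\sigma^->\min\sigma^+$.
So $\bar w\le w$, which gives both uniqueness and monotonicity.
Uniqueness and compactness show that $c\mapsto w_c$ is continuous.
Since $\sigma^-$ and $\sigma^+$ solve \eqref{eq:vi} for $c=M$ and $c=-M$ respectively, they equal $w_M$ and $w_{-M}$.

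For $c<\bar c$ let $v=w_c-w_{\bar c}\ge0$.
We have $v''\ge c-\bar c$ a.e.\ on $\{v>0\}$, and $v''=0$ a.e.\ on $\{v=0\}$.
By periodicity, $|v'|\le L(\bar c-c)$.
If $v>0$ everywhere, then $w_c''\ge c$ and $w_{\bar c}''\le\bar c$ a.e., and integrating over a period gives $c\le0\le\bar c$.
So if $c\bar c>0$, the function $v$ has a zero and $v\le L^2(\bar c-c)$.
By continuity at $0$, the same bound holds for all $c<\bar c$.
\end{proof}

\end{document}
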